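\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1: \ }}{\hfill$\square$\par\medskip}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\Mo{\mathbb{M}}
\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}

\title{Face rings with prescribed local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which modules occur, below the top degree, as the local
cohomology of the rational face ring of a complex satisfying Serre's
condition $(S_3)$. The dual of the $i$-th module must be squarefree of
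dimension at most $i-3$, and there is no other restriction. All such modules
occur for orientable pseudomanifolds. The statement fails in every positive
characteristic, and its analog for $(S_2)$ fails over the rationals.
\end{abstract}

\section{Introduction}

Reisner's theorem \cite{Reisner} identifies the simplicial complexes with
Cohen--Macaulay face rings, and Stanley \cite{St77} turned it into a
description of their face numbers. Schenzel \cite{Sch} went on to treat
Buchsbaum complexes. For these two classes the local cohomology below the top
degree has very little structure: it is either zero or a vector space killed
by all the variables. Novik and Swartz \cite{NS} admitted arbitrary
singularities. They proved that the dimension of the singular set determines
how many generic linear forms are needed to make the local cohomology finite.
With Miller \cite{MNS} they extended this to modules.

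This leaves a basic question. What can the local cohomology of a singular
complex be? Two restrictions are known. The dual modules are squarefree
\cite{Grabe, Ya00}, and Serre's conditions bound their dimensions. Outside the
monomial setting, rings with prescribed finite local cohomology are provided
by the theorems of Evans and Griffith \cite{EG} and Rao \cite{Rao}; see also
\cite{MNP}. Those constructions use general sections of syzygy modules, and so
they do not produce monomial ideals.

Our main theorem answers the question over $\Q$ for complexes satisfying
$(S_3)$: the two known restrictions are the only ones. One may prescribe all
the modules below the top degree at once, and even the complex that ties them
together. This also classifies the finite local cohomology modules of the
quotients studied in \cite{NS}, for the same class of complexes. Both
hypotheses are needed. Over $\F_p$ the modules are unrestricted when the
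singularities are isolated, but not when singular edges are allowed. Under
$(S_2)$ a new obstruction appears even over $\Q$. It comes from the fact that
the logarithm is not a rational function. We do not obtain a classification in
these two settings, and our construction does not control the top local
cohomology module or the face numbers.

The proof converts the problem into a version, for diagrams of spaces, of
Steenrod's question on equivariant Moore spaces. That question has a negative
answer over the integers (Carlsson \cite{Carlsson}) and a positive one over
the rationals (see Kahn \cite{Kahn}). Our use of rational Moore spaces has a
precedent in Avramidi's construction of rationally aspherical manifolds
\cite{Avr}. A related rational phenomenon for face rings was found by
Adiprasito and Hakavuori \cite[Appendix B]{AH}.

Section \ref{prelim} contains the definitions and the precise statements.
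Section \ref{isolated} treats isolated singularities and positive
characteristic. The main theorem is proved in Section \ref{proof}, and the
obstruction for $(S_2)$ in Section \ref{sharp}.

\section{Preliminaries} \label{prelim}

Our reference for commutative algebra is \cite{BrHe}. Simplicial complexes are
finite. Let $\field$ be a field, $[n]=\{1,\dots,n\}$, and
$S=\field[x_1,\dots,x_n]$. A finitely generated $\N^n$-graded $S$-module $M$
is {\it squarefree} \cite{Ya00} if $x_v:M_a\to M_{a+e_v}$ is bijective
whenever $a_v\geq1$. Such a module is the same thing as a commutative diagram
of finite-dimensional spaces $M_F$, $F\subseteq[n]$, with maps
$x_v:M_F\to M_{F\cup v}$. Its Krull dimension is $\max\{|F|:M_F\neq0\}$, and
$\dim 0=-\infty$. When we enlarge the set of variables, the new ones act on
$M$ as zero. All maps are multigraded. We write $\simeq$ for a chain of
quasi-isomorphisms, whose intermediate terms need not be finitely generated.

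Let $\Delta$ be a $(d-1)$-dimensional complex with face ring $\field[\Delta]$
and irrelevant ideal $\m$. For $G\in\Delta$ put
$\field[G]=\field[\Delta]/(x_v:v\notin G)$. The modules
$$\D_i(\Delta)=\bigoplus_{G\in\Delta,\ |G|=i}\field[G],$$
with the simplicial boundary as differential, form the dualizing complex
$\D(\Delta)$ of $\field[\Delta]$ \cite[Section 5.7]{BrHe}. Its $F$-th
component is the augmented chain complex of $(\Delta,\cost F)$ shifted by one,
where $\cost F=\{G\in\Delta:G\not\supseteq F\}$. The
{\it deficiency modules} $K^i(\Delta)=H_i(\D(\Delta))$ are the Matlis duals
$H^i_\m(\field[\Delta])^\vee$; this is the dual form of Gr\"abe's theorem
\cite{Grabe}. In particular,
\begin{equation}\label{links}
K^i(\Delta)_F\cong\tilde H_{i-1-|F|}(\lk F;\field)\quad\mbox{for }F\in\Delta,
\end{equation}
and $K^i(\Delta)_F=0$ for $F\notin\Delta$.

Write $\tau_{<r}$ for the truncation that keeps the homology in degrees below
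$r$. We call $\tau_{<d}\D(\Delta)$ the {\it deficiency complex} of $\Delta$.
A pure complex satisfies $(S_r)$ if and only if $\dim K^i(\Delta)\leq i-r$ for
all $i<d$; see \cite{MT}. Its singularity dimension, in the sense of
\cite{NS}, is less than $m$ if and only if $\dim K^i(\Delta)\leq m$ for all
$i<d$.

\begin{theorem}\label{main}
Let $\field=\Q$ and $d\geq1$. Let $C$ be a bounded complex of squarefree
$S$-modules with $H_i(C)=0$ for $i\geq d$. There is a pure $(d-1)$-dimensional
complex $\Delta$, on a vertex set containing $[n]$, that satisfies $(S_3)$ and
has $\tau_{<d}\D(\Delta)\simeq C$ if and only if
\begin{equation}\label{dim}
\dim H_i(C)\leq i-3\quad\mbox{for all } i.
\end{equation}
In particular, squarefree modules $M_0,\dots,M_{d-1}$ are the deficiency
modules $K^0(\Delta),\dots,K^{d-1}(\Delta)$ of such a complex if and only if
$\dim M_i\leq i-3$ for all $i$.
\end{theorem}

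The complexes that we construct are skeleta of pseudomanifolds.

\begin{theorem}\label{pseudo}
Let $\field=\Q$, and let $C$ be a bounded complex of squarefree $S$-modules
satisfying {\rm(\ref{dim})}. There is a constant $c$ such that for every
sufficiently large $d$ some orientable normal $(d-1)$-dimensional
pseudomanifold $\Delta$ has $\tau_{<d-c}\D(\Delta)\simeq C$. Moreover, $[n]$
is a face of $\Delta$, and $\Delta$ is an integral homology manifold away from
this face.
\end{theorem}

Both theorems extend by change of scalars to any field of characteristic zero,
for data defined over $\Q$. Theorem \ref{main} also tells us which finite local
cohomology modules arise in \cite{NS}. Below, $H_i(\Theta;C)$ is the homology
of the tensor product of $C$ with the Koszul complex on $\Theta$.

\begin{corollary}\label{generic}
Let $C$ and $\Delta$ be as in Theorem \ref{main}, and let $\Theta$ consist of
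$m<d$ generic linear forms. Then
$$H^l_\m(\Q[\Delta]/(\Theta))^\vee\cong H_{l+m}(\Theta;C)(m)
\quad\mbox{for }0\leq l<d-m.$$
Thus, if $M$ is any Cohen--Macaulay squarefree module of dimension $m$ and
$3\leq l<d-m$, then for a suitable $\Delta$ the $l$-th of these modules is
$(M/\Theta M)(m)$ and the others vanish.
\end{corollary}

\begin{pf}
By prime avoidance the higher Koszul homology of $\Q[\Delta]$ has finite
length. So for $l\geq0$ the module $H^l_\m(\Q[\Delta]/(\Theta))$ is the $l$-th
local cohomology of the Koszul complex on $\Q[\Delta]$. By local duality and
self-duality of the Koszul complex, its dual is $H_{l+m}(\Theta;\D(\Delta))(m)$.
Truncating $\D(\Delta)$ does not affect this when $l+m<d$. For the last
assertion let $C$ be $M$ placed in degree $l+m$.
\end{pf}

The proofs rest on a pair of transforms that we now describe. They are a
chain-level form of the duality for squarefree modules in \cite{Ya04}. A
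{\it diagram} $A$ is a family of chain complexes $A_F$, $F\subseteq[n]$, with
compatible maps $A_G\to A_F$ for $F\subseteq G$. Put
$\epsilon(v,G)=(-1)^{|\{g\in G\,:\,g<v\}|}$.

A complex $C$ of squarefree modules gives a diagram
$V(C)_F=\bigoplus_{H\supseteq F}C_H$, whose maps are the inclusions. An element
$z\in(C_i)_H$ has degree $i-|H|-1$ and boundary
$$(-1)^{|H|}\partial z+\sum_{v\notin H}\epsilon(v,H)\,x_vz.$$
Conversely, a diagram $A$ gives a complex of modules with
$\Phi(A)_F=\bigoplus_{G\supseteq F}A_G$, on which the variables act by
projections. We write $[G,a]$ for $a\in A_G$ viewed in $\Phi(A)_F$. It has
degree $\deg a+|G|+1$ and boundary
$$\sum_{v\in G\setminus F}\epsilon(v,G)\,[G\setminus v,a]+(-1)^{|G|}[G,\partial a].$$
Both transforms are exact. Filtering by the size of the index set shows that
they preserve quasi-isomorphisms.

\begin{lemma}\label{inverse}
There are quasi-isomorphisms $C\to\Phi(V(C))$ and $V(\Phi(A))\to A$.
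\end{lemma}

\begin{pf}
Let $\delta_H=(-1)^{|H|(|H|+1)/2}$. The first map sends $z\in C_F$ to
$\sum_{H\supseteq F}\delta_H[H,x_{H\setminus F}z]$, where $x_{H\setminus F}$ is
the product of the variables in $H\setminus F$. The second sends
$[G,a]\in\Phi(A)_H$ to the image of $\delta_Ha$ in $A_F$ if $G=H$, and to zero
otherwise. Both are natural in $F$, and they are chain maps because
$\delta_{H\cup v}=-(-1)^{|H|}\delta_H$.

The $F$-th component of either composite transform is a sum over pairs
$F\subseteq F'\subseteq F''$. Filter it by $F''$. For $F''\neq F$ the graded
piece is a tensor product with the augmented chain or cochain complex of the
simplex $F''\setminus F$, so it is acyclic. On the piece $F''=F$ our maps are
isomorphisms.
\end{pf}

An {\it arrangement} $Y$ is a family of simplicial complexes $Y_F$,
$F\subseteq[n]$, with vertices outside $[n]$, such that $Y_G\subseteq Y_F$ for
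$F\subseteq G$. Their augmented chain complexes form a diagram $\tilde C(Y)$.
Put
$$\Delta(Y)=\{F\cup\sigma\,:\,F\subseteq[n],\ \sigma\in Y_F\}.$$
Let $|_{[n]}$ denote the quotient consisting of the components indexed by
subsets of $[n]$. If the vertices in $[n]$ are ordered first, then the
definitions give
\begin{equation}\label{DY}
\D(\Delta(Y))|_{[n]}=\Phi(\tilde C(Y)).
\end{equation}

Finally, let $\Gamma$ be a subcomplex of $\Delta$. The
{\it subdivision of $\Delta$ relative to $\Gamma$} is obtained by starring the
faces outside $\Gamma$ in order of decreasing dimension. It contains $\Gamma$
as an induced subcomplex. For a nonempty $F\in\Gamma$, the old and the new
$\cost F$ are both deformation retracts of the complement of the barycenter of
$F$. Hence the subdivision leaves the components $\D(\Delta)_F$, $F\in\Gamma$,
unchanged up to a quasi-isomorphism natural in $F$.

\section{Isolated singularities} \label{isolated}

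We first look at a case in which the arrangement can be written down by hand.
The passage from arrangements to complexes is the same in all cases, and we
postpone its proof to the end of Section \ref{proof}.

\begin{lemma}\label{thicken}
Let $\field$ be any field, and let $C$ be a bounded complex of squarefree
modules satisfying {\rm(\ref{dim})}. Suppose that $\tilde C(Y)\simeq V(C)$ for
an arrangement $Y$ in which $Y_{[n]}$ has a vertex. Then $C$ is realized over
$\field$ as in Theorem \ref{pseudo}, and as in Theorem \ref{main} for every
$d\geq 1$ such that $H_i(C)=0$ for $i\geq d$.
\end{lemma}

\begin{theorem}\label{charp}
Let $\field$ be $\Q$ or $\F_p$.
\begin{enumerate}
\item[(a)] Any squarefree modules $M_0,\dots,M_{d-1}$ with
$\dim M_i\leq\min\{1,i-3\}$ are the deficiency modules of a pure
$(d-1)$-dimensional complex.
\item[(b)] If $\field=\F_p$, there is a squarefree module $M$ of dimension $2$
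such that for no $i$ and no complex $\Delta$ do we have $K^i(\Delta)\cong M$
and $K^{i-1}(\Delta)=K^{i+1}(\Delta)=0$.
\end{enumerate}
\end{theorem}

\begin{pf}
(a) Let $C$ have terms $M_i$ and zero differential. Choose bases in which the
maps $x_v:(M_i)_\emptyset\to(M_i)_{v}$ are given by integer matrices. For
$|F|\geq2$ let $Y_F$ be a base point. Let $Y_v$ be a wedge of spheres, with one
$(i-2)$-sphere for each basis vector of $(M_i)_v$. To obtain $Y_\emptyset$,
attach to $\bigvee_vY_v$ one $(i-1)$-cell for each basis vector of
$(M_i)_\emptyset$, using the matrix entries as degrees. With piecewise linear
attaching maps these spaces can be triangulated compatibly. Their reduced
cellular chain complexes form the diagram $V(C)$, so Lemma \ref{thicken}
applies.

(b) Take one variable for each one-dimensional subspace $P$ and each
two-dimensional subspace $L$ of $E=\F_p^3$. Put $M_\emptyset=E$, $M_P=E/P$,
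$M_L=E/L$, and $M_{\{P,L\}}=E/L$ when $P\subset L$. The maps are the
projections, and all other components are zero.

Suppose that $\Delta$ exists. Let $N_F$ be the $i$-th homology of
$\D(\Delta)_F$ with coefficients in $\Z_{(p)}$. Since the mod $p$ homology
vanishes in degrees $i\pm1$, the universal coefficient theorem shows that $N_F$
is free and that $N_F/pN_F\cong M_F$, naturally in $F$. By Nakayama's lemma
the maps $N_\emptyset\to N_P$ and $N_\emptyset\to N_L$ are onto, and
$N_L\to N_{\{P,L\}}$ is an isomorphism for $P\subset L$. The kernels of the
first two maps therefore lift the points and lines of the projective plane
over $\F_p$ to $N_\emptyset\cong\Z_{(p)}^3$, preserving incidence. We obtain a
finite noncollinear set in the real projective plane in which the line through
any two points contains a third. This contradicts the Sylvester--Gallai
theorem.
\end{pf}

\section{Proof} \label{proof}

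We turn to the main theorem, so from now on $\field=\Q$ except in the proof of
Lemma \ref{thicken}. When the modules have larger dimension, cells must be
attached along cycles created at earlier stages, and these cycles need not be
spherical. We get around this by first realizing the whole diagram with
infinite complexes. The following is a standard consequence of the theories of
Quillen and Sullivan.

\begin{lemma}\label{moore}
On the category of finite-dimensional rational chain complexes $U$ with
$H_l(U)=0$ for $l<2$, there is a functor $\Mo$ to pointed simply connected
spaces such that $\tilde C_*(\Mo(U);\Q)\simeq U$ naturally in $U$.
\end{lemma}

\begin{pf}
Replace $U_2$ by its cycles and the lower terms by zero. This is functorial
and does not change the homology. Let $L$ be the free graded Lie algebra on
the desuspension of $U$, with the differential induced from $U$. Its
Chevalley--Eilenberg cochain algebra $B=C^*(L)$ is a Sullivan algebra of finite
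type generated in degrees at least $2$ \cite[Section 23]{FHT}. Since $L$ is
free, the natural map $\Q\oplus U^*\to B$ is a quasi-isomorphism
\cite[Section 22]{FHT}.

Let $\Mo(U)$ be the geometric realization of Sullivan's simplicial set
$\langle B\rangle$. This simplicial set has one vertex and no nondegenerate
edge, so it is simply connected. For a simply connected Sullivan algebra of
finite type the natural map $B\to A_{PL}(\langle B\rangle)$ is a
quasi-isomorphism \cite[Section 17]{FHT}. So is the integration map from
polynomial forms to cochains \cite[Section 10]{FHT}. Compose these three maps
and dualize.
\end{pf}

\begin{lemma}\label{finite}
Let $A$ be a diagram of finite-dimensional rational chain complexes with
$H_l(A_F)=0$ for all $F$ and all $l<2$. Then $A\simeq\tilde C(Y)$ for an
arrangement $Y$ in which $Y_{[n]}$ has a vertex.
\end{lemma}

\begin{pf}
We construct connected finite complexes $Y_F$ and compatible maps
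$Y_F\to\Mo(A_F)$ inducing isomorphisms in rational homology, by descending
induction on $|F|$. Every simplex added at stage $F$ will contain a vertex
created at that stage, which guarantees that $Y_F\cap Y_G=Y_{F\cup G}$.

At stage $F$ let $Z=\bigcup_{G\supsetneq F}Y_G$, or a point if $F=[n]$. This
complex is connected, and the maps already constructed glue to a map
$g:Z\to\Mo(A_F)$. Attach finitely many $2$-cells to make $Z$ simply connected.
The map $g$ extends over them because its target is simply connected.

The relative homology $H_*(g;\Q)$ has finite total dimension. If it is
nonzero, let $r\geq2$ be its lowest degree. The relative Hurewicz theorem,
applied to the rationalizations of the two spaces, shows that
$\pi_r(g)\otimes\Q\to H_r(g;\Q)$ is onto. Choose elements of $\pi_r(g)$ whose
images form a basis, attach $r$-cells to $Z$ accordingly, and extend $g$. This
kills $H_r(g;\Q)$, leaves the other relative homology groups unchanged, and
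keeps $Z$ simply connected. After finitely many steps $g$ is a rational
homology isomorphism.

By simplicial approximation each cell can be attached as a simplicial mapping
cone, in which the previous complex is an induced subcomplex. Let $Y_F$ be the
result. Lemma \ref{moore} now gives $\tilde C(Y)\simeq A$.
\end{pf}

The two realization theorems follow quickly.

\begin{pf}[Proof of Theorems \ref{main} and \ref{pseudo}]
Condition (\ref{dim}) is necessary in Theorem \ref{main} by the criterion for
$(S_3)$. Conversely, assume (\ref{dim}). The complex $V(C)_F$ has a filtration
whose graded pieces have homology $H_i(C)_H$ in degree $i-|H|-1$. Such a space
is nonzero only if $|H|\leq i-3$. Hence $V(C)_F$ has no homology in degrees
below $2$. Apply Lemma \ref{finite} to $V(C)$, and then Lemma \ref{thicken}.
\end{pf}

It remains to prove Lemma \ref{thicken}. The complex $\Delta(Y)$ has the right
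local homology along the simplex $W=[n]$, but it may be singular elsewhere. We
replace it by the boundary of a neighborhood that is pinched along $W$.

\begin{pf}[Proof of Lemma \ref{thicken}]
Put $X=\Delta(Y)$ and $c=\dim X$. By (\ref{DY}) and Lemma \ref{inverse},
$\D(X)|_{[n]}\simeq C$. For large $d$, view $X$ as a subcomplex of the boundary
$\Sigma$ of a $(d+1)$-simplex.

Let $\Pi$ be the order complex of the faces of $\Sigma$ not contained in $W$.
Let $\Pi_F$ consist of the chains whose members contain $F$, and let $\Pi^0$
consist of the chains whose members lie in $X$. Any subcomplex $Z$ of $\Pi$,
or of a subdivision of $\Pi$, gives an arrangement $Z_F=Z\cap\Pi_F$. The
subdivisions of $\Sigma$ and $X$ relative to $W$ are $\Delta(\Pi)$ and
$\Delta(\Pi^0)$. In particular $\Phi(\tilde C(\Pi^0))\simeq C$.

Let $f:|\Pi|\to[0,1]$ be linear on simplices, equal to $0$ at the vertices of
$\Pi^0$, and equal to $1$ at the other vertices. Since $\Pi^0$ is an induced
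subcomplex, $f^{-1}(0)=|\Pi^0|$. Subdivide $\Pi$ so that $N=f^{-1}(1/2)$ and
$T=f^{-1}[0,1/2]$ are subcomplexes, and put $\Delta=\Delta(N)$.

Every point $p\in|\Sigma|\setminus|W|$ has a unique expression
$p=\sum_{v\in W}p_vv+\lambda q(p)$ in $\Delta(\Pi)$, with $\lambda>0$ and
$q(p)\in|\Pi|$. A point of $|\Pi|$ with $0<f<1$ lies on a unique segment,
within its simplex, from $f^{-1}(0)$ to $f^{-1}(1)$. Sliding $q(p)$ along this
segment gives a homeomorphism
$$\{p\,:\,0<f(q(p))<1\}\cong(|\Delta|\setminus|W|)\times(0,1).$$
The left side is open in the $d$-sphere. Hence $|\Delta|\setminus|W|$ is an
orientable integral homology manifold of dimension $d-1$. Since $Y_W$ has a
vertex and $c<d$, the complex $\Pi_W$ has an edge on which $f$ is nonconstant.
So $W$ is properly contained in a face of $\Delta$, and $\Delta$ is pure.

Next we compute the local homology along $W$. Each $T_F$ deformation retracts
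to $\Pi^0_F$, so $\Phi(\tilde C(T))\simeq C$. Consider the open subset
$$O_F=\{p\in|\Sigma|\setminus|W|\,:\,f(q(p))<1/2,\ \ p_v>0\mbox{ for all }v\in F\}$$
of the $d$-sphere. The map $q:O_F\to|T_F|\setminus|N_F|$ has convex fibers. It
has a section, given by the midpoint with the barycenter of $F$, or by the
inclusion if $F=\emptyset$. Thus it is a fiberwise homotopy equivalence. As
$O_F\cap|X|$ is the locus $f(q(p))=0$, Poincar\'e duality gives
$$H_l(T_F,N_F)\cong H_l(O_F,O_F\setminus|X|)\cong H_c^{d-l}(O_F\cap|X|)=0
\quad\mbox{for }l<d-c.$$
The transform $\Phi$ raises degrees by at least one. It follows that
$\Phi(\tilde C(N))\to\Phi(\tilde C(T))$ is an isomorphism on homology in
degrees below $d-c$.

By (\ref{links}), the components $\D(\Delta)_F$ with $F\not\subseteq W$ have
homology only in degree $d$. Together with (\ref{DY}) this yields
$\tau_{<d-c}\D(\Delta)\simeq C$ for large $d$. For such $d$, (\ref{links}) and
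(\ref{dim}) also show that the link of every $F\subseteq W$ is connected. So
$\Delta$ is an orientable normal pseudomanifold with the properties listed in
Theorem \ref{pseudo}.

Finally, suppose that $H_i(C)=0$ for $i\geq e$, where $e\geq1$. Take $d>e+c$
large, and let $\Delta'$ be the $(e-1)$-skeleton of $\Delta$. It is pure, and
$\tau_{<e}\D(\Delta')=\tau_{<e}\D(\Delta)\simeq C$. By (\ref{dim}) it satisfies
$(S_3)$.
\end{pf}

\section{The condition $(S_2)$} \label{sharp}

One might hope that Theorem \ref{main} remains true with $(S_2)$ in place of
$(S_3)$ and $i-2$ in place of $i-3$. It does not, even for a single cyclic
Cohen--Macaulay module. Let $\Gamma$ be van Kampen's $2$-complex, the join of
three $3$-point sets.

\begin{theorem}\label{S2}
Let $\field=\Q$, let $i\geq5$, and let
$M=\Q[\Gamma]\otimes\Q[y_1,\dots,y_{i-5}]$, a squarefree module of dimension
$i-2$. No simplicial complex $\Delta$ has $K^i(\Delta)\cong M$ and
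$K^l(\Delta)=0$ for all other $l\leq i+1$.
\end{theorem}

In this section a {\it $\Gamma$-module} is a covariant functor on the poset of
faces of $\Gamma$, including $\emptyset$. For a ring $R$, let $\underline R$ be
the constant $\Gamma$-module. It is projective, and maps from it to $N$ are the
elements of $N_\emptyset$. For a vertex $v$, we write $|_v$ for restriction to
the faces containing $v$.

Put $P=K^3(\Gamma)$. It is the external tensor product of three copies of the
module $B$ on a $3$-point set with $B_\emptyset=\{b\in\Q^3:b_1+b_2+b_3=0\}$,
$B_a=\Q$, and maps $b\mapsto b_a$. Thus $P_\emptyset$ consists of the vectors
$(b_\sigma)$, indexed by the triangles, with $\sum_{\sigma\supset\tau}b_\sigma=0$
for every edge $\tau$.

\begin{lemma}\label{ext}
We have $\Ext^l(P,\underline\Q)=0$ for $l\neq3$ and
$\Ext^l(P|_v,\underline\Q|_v)=0$ for $l\neq2$. Both $P$ and $P|_v$ have only
scalar endomorphisms and no higher self-extensions.
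\end{lemma}

\begin{pf}
The kernel of the surjection $B_\emptyset\otimes\underline\Q\to B$ is
projective. It consists of the three distinct lines $\ell_a=\{b:b_a=0\}$, one
at each vertex. So $\Ext^*(B,\underline\Q)$ is computed by the injection
$B_\emptyset^*\to\bigoplus_a\ell_a^*$, and is concentrated in degree $1$.
Similarly, $\Ext^*(B,B)$ is computed by
${\rm End}(B_\emptyset)\to\bigoplus_a{\rm Hom}(\ell_a,B_a)$. This is a map
$\Q^4\to\Q^3$ whose kernel is the scalars, so it is onto. Now apply the
K\"unneth formula, with three factors for $P$ and two for $P|_v$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{S2}]
Suppose that $\Delta$ exists. Passing to the link of the face
$\{y_1,\dots,y_{i-5}\}$, we may assume that $i=5$. Then $\Gamma$ is a
subcomplex of $\Delta$; let $[n]$ be its vertex set. The subdivision of
$\Delta$ relative to $\Gamma$ has the form $\Delta(Y)$, with $Y_F$ void for
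$F\notin\Gamma$.

By (\ref{DY}) and Lemma \ref{inverse},
$\tilde C(Y)\simeq V(\D(\Delta(Y))|_{[n]})$. Faces of $\Gamma$ have at most
three vertices, so homology of $\D$ in degrees at least $7$ contributes only in
degrees at least $3$. The module $\Q[\Gamma]$ in degree $5$ contributes the
dual of $\D(\Gamma)_F$. As $\Gamma$ is Cohen--Macaulay, its only homology is
$P_F^*$, in degree $1$. Hence for $F\in\Gamma$ the complex $Y_F$ is nonempty
and connected, and
\begin{equation}\label{HY}
H^1(Y_F;\Q)\cong P_F\ \mbox{ naturally in }F,\qquad H^2(Y_F;\Q)=0.
\end{equation}
We derive a contradiction by twisting these cohomology groups.

Let $\Lambda\subset P_\emptyset^*$ be the lattice generated by the coordinate
functionals $b_\sigma$. Let $\Lambda_F$ be the direct summand generated by
those with $\sigma\supseteq F$, so that $\Lambda_F\otimes\Q=P_F^*$. Write
$t_\sigma$ for the element of the group ring $\Q[\Lambda]$ given by $b_\sigma$.
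Thus $\prod_{\sigma\supset\tau}t_\sigma=1$ for every edge $\tau$. Let $R$ be
the localization of $\Q[\Lambda]$ at the point where all $t_\sigma=1$. After
rescaling (\ref{HY}), the group $H_1(Y_\emptyset;\Z)$ maps into $\Lambda$. This
defines a local system of free $R$-modules of rank one. Its holonomy on $Y_F$
is a subgroup of finite index in $\Lambda_F$.

The twisted cochains $C^*(Y_F;R)$ form a complex of $\Gamma$-modules over $R$.
Let $\E$ be its truncation in cohomological degrees at most $1$. By (\ref{HY}),
a minimal free model of $C^*(Y_F;R)$ is zero in degree $2$, so this truncation
commutes with derived base change. In particular the reduction
$\E_0=\E\otimes^L_R\Q$ has cohomology $\underline\Q$ in degree $0$, $P$ in
degree $1$, and no other. Since $\Ext^2(P,\underline\Q)=0$,
$$\E_0\simeq\underline\Q\oplus P[-1].$$

We will use the following fact. For bounded complexes of finitely generated
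$\Gamma$-modules over the regular local ring $R$, the complex $\RHom$ has a
minimal free model whose ranks are the dimensions of the $\Ext$ groups between
the reductions. In particular, if $\Ext^1$ between the reductions vanishes,
then every map between them lifts.

\smallskip\noindent{\bf Step 1: a cycle with coefficients in $R$.}
By Lemma \ref{ext}, $\Ext^1(\E_0,\underline\Q)=0$. So the projection
$\E_0\to\underline\Q$ lifts to a map $\rho:\E\to\underline R$. The cone of
$\rho$ reduces to $P$. Since $\Ext^1(P,P)=0$, the identity of $P$ lifts to a
map from $P\otimes R$ to this cone, which is a quasi-isomorphism by Nakayama's
lemma. We obtain an exact triangle
\begin{equation}\label{triangle}
\E\stackrel{\rho}{\longrightarrow}\underline R\stackrel{s}{\longrightarrow}P\otimes R.
\end{equation}
Here $s=(s_\sigma)\in P_\emptyset\otimes R$, so
$\sum_{\sigma\supset\tau}s_\sigma=0$ for every edge $\tau$.

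For a triangle $\sigma$ and an ideal $I\subset R$, (\ref{triangle}) shows that
$H^0(Y_\sigma;R/I)$ is isomorphic to the annihilator of $s_\sigma$ in $R/I$. It
is also the annihilator of $t_\sigma^k-1$ for some $k\geq1$ independent of $I$,
and $t_\sigma^k-1$ is a unit times $t_\sigma-1$. Taking $I=(s_\sigma)$ and
$I=(t_\sigma-1)$, we get
\begin{equation}\label{unit}
s_\sigma=(\mbox{unit})\cdot(t_\sigma-1).
\end{equation}

\smallskip\noindent{\bf Step 2: its ratios are local.}
Fix a vertex $v$. A projection of $\Lambda$ onto $\Lambda_v$ induces a local
endomorphism $\pi$ of $R$, with image in the field $\Q(\Lambda_v)$. Base change
along $\pi$ does not alter the local system on $Y_v$. It therefore turns the
restriction of (\ref{triangle}) into a second exact triangle
$$\E|_v\stackrel{\rho'}{\longrightarrow}\underline R|_v
\stackrel{\pi(s)}{\longrightarrow}(P\otimes R)|_v.$$
By Lemma \ref{ext}, the minimal model of $\RHom(\E|_v,\underline R|_v)$ is zero
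in negative degrees and has rank one in degree $0$. Both $\rho|_v$ and $\rho'$
have nonzero reduction, so they differ by a unit. Consequently $s|_v$ and
$\pi(s)|_v$ differ by an automorphism of $(P\otimes R)|_v$, which is a scalar
by the same lemma. So for triangles $\sigma,\sigma'$ containing $v$,
$$s_\sigma/s_{\sigma'}=\pi(s_\sigma)/\pi(s_{\sigma'})\in\Q(\Lambda_v).$$

Suppose that $\sigma\neq\sigma'$ share an edge $\{u,v\}$. The tensor product
description of $P$ gives $\Lambda_u\cap\Lambda_v=\Lambda_{\{u,v\}}$. Also
$\Q(\Lambda_u)\cap\Q(\Lambda_v)=\Q(\Lambda_u\cap\Lambda_v)$, since a rational
function invariant under two subtori is invariant under their product. Hence
$r_{\sigma\sigma'}=s_\sigma/s_{\sigma'}$ is a rational function of $t_\sigma$
and $t_{\sigma'}$ alone.

\smallskip\noindent{\bf Step 3: a functional equation.}
The nine triangles through a vertex form a $3\times3$ array, and two of them
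share an edge exactly when they lie in the same row or column. Let $1,2,3,4$ be
the corners of a rectangle in this array, in cyclic order. Then $t_1,\dots,t_4$
are algebraically independent and $r_{12}r_{23}r_{34}r_{41}=1$. Therefore
$$\frac{\partial\log r_{12}}{\partial t_1}=\frac{\partial\log r_{14}}{\partial t_1}.$$
The left side depends only on $t_1,t_2$ and the right side only on $t_1,t_4$.
Varying the rectangle, we see that
$\partial\log r_{\sigma\sigma'}/\partial t_\sigma$ depends only on $t_\sigma$
and is the same for all four neighbors $\sigma'$ of $\sigma$. It is the
logarithmic derivative of a rational function $\alpha_\sigma(t_\sigma)$,
obtained from $r_{\sigma\sigma'}$ by giving $t_{\sigma'}$ a general constant
value. It follows that $r_{\sigma\sigma'}$ is a constant multiple of
$\alpha_\sigma(t_\sigma)/\alpha_{\sigma'}(t_{\sigma'})$.

Now let $1,2,3$ be the triangles in one row. The relations $s_1+s_2+s_3=0$ and
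$t_1t_2t_3=1$ give
$$c_1\alpha_1(t_1)+c_2\alpha_2(t_2)+c_3\alpha_3\big((t_1t_2)^{-1}\big)=0$$
for nonzero constants $c_1,c_2,c_3$. Applying
$t_1\partial/\partial t_1-t_2\partial/\partial t_2$, we find that
$c_1t_1\alpha_1'(t_1)$ and $c_2t_2\alpha_2'(t_2)$ are equal to the same
constant. This constant is zero, because $1/t$ has no rational antiderivative.
So $\alpha_1$ and $\alpha_2$ are constant, and so is $s_1/s_2$. This
contradicts (\ref{unit}).
\end{pf}

\end{document}
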